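\documentclass[10pt, a4paper, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\BV}{\mathrm{BV}}
\DeclareMathOperator{\Per}{Per}
\providecommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\title[Higher regularity of fractional maximal functions]{Higher regularity of fractional maximal functions through second differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that fractional maximal operators of order $\alpha$ gain $\alpha$ derivatives on nonnegative functions of bounded variation in dimensions $n\geq 2$: the gradient of the maximal function belongs to $\dot W^{\alpha,1}$. This holds for all $\alpha<1$ if the kernel is smooth or the radii are lacunary. For the centred Hardy--Littlewood fractional maximal function it holds if $\alpha<1/2$ and fails if $\alpha>1/2$. For functions of arbitrary sign and all $0<\alpha<n-1$ we obtain Besov and Lorentz refinements of the endpoint gradient bound.
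\end{abstract}

\maketitle

\section{Introduction}

Let $\chi=|B(0,1)|^{-1}1_{B(0,1)}$, and write $\phi_t(x)=t^{-n}\phi(x/t)$ for the dilates of a kernel $\phi$ on $\R^n$. The centred fractional maximal function of order $\alpha$ is
\[
M_\alpha f(x)=\sup_{t>0}t^\alpha|\chi_t*f(x)|.
\]
Work on its endpoint regularity has revolved around the inequality
\begin{equation}\label{eq:known}
\norm{\nabla M_\alpha f}_{L^p}\leq C|f|_{\BV},\qquad p=\frac{n}{n-\alpha}.
\end{equation}
For $f\geq0$ and $\alpha\geq1$, Carneiro and Madrid \cite{CM} derived it from a pointwise estimate of Kinnunen and Saksman \cite{KS}. For $0<\alpha<1$ and $n\geq2$, Beltran, Ramos and Saari \cite{BRS} proved it with $M_\alpha$ replaced by either of
\[
M_\alpha^{lac}f(x)=\sup_{k\in\Z}2^{k\alpha}|\chi_{2^k}*f(x)|,\qquad
M_\alpha^\varphi f(x)=\sup_{t>0}t^\alpha|\varphi_t*f(x)|.
\]
Here and below $\varphi$ is a nonnegative Schwartz function with $\varphi(0)>0$. Weigt \cite{Weigt} then proved \eqref{eq:known} for $M_\alpha$ itself and for its non-centred variant, for $f\geq 0$ and all $\alpha\in(0,n)$. The corresponding continuity statement is in \cite{BGMW}.

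In all these results, the factor $t^\alpha$ buys integrability of the gradient. Our main result is that it buys $\alpha$ more derivatives.

\begin{theorem}\label{thm:main}
Let $n\geq2$. Suppose that $\mathcal M_\alpha\in\{M_\alpha^{lac},M_\alpha^\varphi\}$ and $0<\alpha<1$, or that $\mathcal M_\alpha=M_\alpha$ and $0<\alpha<1/2$. Then for every nonnegative $f\in\dot\BV(\R^n)$ the function $\mathcal M_\alpha f$ is weakly differentiable and
\begin{equation}\label{eq:main}
\int_{\R^n}\int_{\R^n}\frac{|\nabla\mathcal M_\alpha f(x)-\nabla\mathcal M_\alpha f(y)|}{|x-y|^{n+\alpha}}\,dx\,dy\leq C|f|_{\BV},
\end{equation}
where $C$ depends only on $n$, $\alpha$ and $\varphi$.
\end{theorem}

Since taking absolute values does not increase the variation, the theorem applies to every $f\in\dot\BV$ when the maximal function is defined with $|f|$ in the averages. The left hand side of \eqref{eq:main} is the seminorm of $\dot W^{\alpha,1}=\dot B^\alpha_{1,1}$. This is the first space in the chain of strict embeddings
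\[
\dot W^{\alpha,1}\subset\dot B^{s}_{q,1}\subset L^{p,1}\subset L^p,\qquad 0<s<\alpha,\quad q=\frac n{n-\alpha+s},
\]
and \eqref{eq:known} concerns the last one. The order $\alpha$ in \eqref{eq:main} is the only one that scaling allows. The estimate has no counterpart for the Riesz potential $I_\alpha$, as that would amount to the false inclusion $\dot\BV\subset\dot B^1_{1,1}$. It also fails for functions that change sign (Remark \ref{rem:sign}). The intermediate spaces, however, need no sign condition.

\begin{theorem}\label{thm:signed}
Let $n\geq2$, $0<s<\alpha<n-1$, $q=n/(n-\alpha+s)$ and $p=n/(n-\alpha)$. Let $\mathcal M_\alpha\in\{M_\alpha,M_\alpha^{lac},M_\alpha^\varphi\}$. Assume that $s<1/q$, and also that $s<1/2$ if $\mathcal M_\alpha=M_\alpha$. Then for every $f\in\dot\BV(\R^n)$ the function $\mathcal M_\alpha f$ is weakly differentiable and
\[
\norm{\nabla\mathcal M_\alpha f}_{\dot B^s_{q,1}}+\norm{\nabla\mathcal M_\alpha f}_{L^{p,1}}\leq C|f|_{\BV},
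\]
where $C$ depends only on $n$, $\alpha$, $s$ and $\varphi$.
\end{theorem}

The condition $s<1/q$ is automatic when $\alpha\leq1$, and every small $s$ is admissible. Thus the Lorentz bound holds for all three operators and all $\alpha\in(0,n-1)$. Theorem \ref{thm:signed} strengthens \cite[Theorem 1.1]{BRS}. It also gives \eqref{eq:known} in the signed form in which it was posed in \cite{BRS}, which \cite{Weigt} does not cover. For $f\geq0$, the Lorentz bound for $M_\alpha$ can also be extracted from the proof in \cite{Weigt}, and the analogous bound for $I_\alpha$ is due to Spector \cite{Spector}. The main novelty is the gain of smoothness.

A supremum of smooth functions has corners, but they are all convex. Hence only the negative part of its second differences can be estimated by those of the averages. We first show that this is enough: below smoothness $1+1/q$, the negative part controls a Besov norm (Proposition \ref{prop:onesided}). The same threshold governs the map $u\mapsto|u|$, by results of Bourdaud and Meyer \cite{BM} and Oswald \cite{Oswald}. For $M_\alpha$, we then vary the radius together with the centre, so that the sphere pivots about a chosen point. Only pairs of points close to a common sphere contribute, and such a pair confines the centre to a thin slab. This last observation is also used in the shell concentration lemmas of \cite{OpenAI,Long}. The scales are summed by the coarea formula. For Theorem \ref{thm:main} the summation rests on Weigt's idea \cite{Weigt} that intersecting optimal balls of very different sizes have very different averages.

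The subject began with Kinnunen's theorem \cite{Kinnunen} that the Hardy--Littlewood maximal operator is bounded on $W^{1,p}$ for $p>1$. The case $\alpha=0$ of \eqref{eq:known} is a question of Haj\l asz and Onninen \cite{HO}. It was answered by Kurka \cite{Kurka} for $n=1$, and in recent preprints by OpenAI \cite{OpenAI} for $n=2$ and by Long \cite{Long} for all $n\geq 2$. See \cite{CW} for other kernels. We do not use those results, and our constants are not uniform as $\alpha\to0$. Smoothness of order less than one was studied by Korry \cite{Korry}. The work on higher derivatives that we know of concerns the line or the integers \cite{WeigtSecond,LMPW}.

Our last result shows that the number $1/2$ in both theorems cannot be raised. In particular, $M_\alpha$ is genuinely less regular than its smooth and lacunary variants.

\begin{theorem}\label{thm:sharp}
Let $n\geq2$, $0<\alpha<n-1$, $1\leq q<\infty$ and $1/2<s<1$. There is no constant $C$ such that
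\[
\norm{\nabla M_\alpha f}_{\dot B^s_{q,1}}\leq C\norm{\nabla f}_{L^1}
\]
for all nonnegative $f\in C_c^\infty(\R^n)$. In particular, \eqref{eq:main} fails for $M_\alpha$ when $1/2<\alpha<1$.
\end{theorem}

We leave the borderline case $s=1/2$ open, and we do not treat non-centred operators. Theorems \ref{thm:main} and \ref{thm:signed} are proved in \S\ref{sec:endpoint}, and Theorem \ref{thm:sharp} in \S\ref{sec:sharp}.

\section{Notation and Preliminaries}

\subsection{Notation}
Functions are real valued and $n\geq2$. We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on the fixed parameters, and $q'$ for the exponent conjugate to $q$. The mean of $f$ over a set $A$ is $\av fA$. We denote by $\mathcal D_k$ the family of dyadic cubes of side $2^k$. If $Q$ is a cube of side $\ell(Q)$, then $RQ$ is the open concentric cube of side $R\ell(Q)$, and $Q^*=9Q$. We fix a nonnegative $\zeta\in C_c^\infty(B(0,1))$ of integral one. Finally,
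\[
\Delta_hu(x)=u(x+h)-u(x),\qquad \delta_hu(x)=u(x+h)+u(x-h)-2u(x),
\]
and $\delta_h^\pm u=\max(\pm\delta_hu,0)$.

\subsection{Besov spaces and Littlewood--Paley pieces}
For $0<s<1$ and $1\leq q<\infty$ we use the seminorm
\[
\norm v_{\dot B^s_{q,1}}=\int_{\R^n}\norm{\Delta_hv}_{L^q}\frac{dh}{|h|^{n+s}}.
\]
Averaging $\norm{\Delta_zv}_{L^q}\leq\norm{\Delta_hv}_{L^q}+\norm{\Delta_{z-h}v}_{L^q}$ over $|h|\leq|z|$ gives
\begin{equation}\label{eq:singleh}
\norm{\Delta_zv}_{L^q}\lesssim|z|^{-n}\int_{|h|\leq2|z|}\norm{\Delta_hv}_{L^q}\,dh\lesssim|z|^s\norm v_{\dot B^s_{q,1}}.
\end{equation}
Let $\psi$ be an even Schwartz function with $\widehat\psi$ supported in $\{1/2<|\xi|<2\}$ and $\sum_j\widehat\psi(2^{-j}\xi)=1$ for $\xi\neq0$, and put $u_j=\psi_{2^{-j}}*u$. If $u\in L^r$ with $1<r<\infty$, then $u=\sum_ju_j$ in $L^r$.

\subsection{BV space}
By $\dot\BV$ we mean the space of $f\in L^{n/(n-1)}$ whose distributional gradient is a measure of finite total variation $|f|_{\BV}$. The integrability condition only fixes an additive constant, and for any other choice of that constant our maximal functions are identically infinite. We write $\Per(F,A)$ for the perimeter of $F$ in $A$, and $\Per(F)=\Per(F,\R^n)$. We use the following standard facts from \cite[Chapter 3]{AFP}. The coarea formula states that
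\begin{equation}\label{eq:coarea}
|f|_{\BV}=\int_0^\infty\big(\Per(\{f>\lambda\})+\Per(\{f<-\lambda\})\big)\,d\lambda.
\end{equation}
The Sobolev inequality $\norm f_{L^{n/(n-1)}}\lesssim|f|_{\BV}$ gives $|F|\lesssim\Per(F)^{n/(n-1)}$ for sets of finite measure. For an open cube $A$ one has
\begin{gather}
\min(|A\cap F|,|A\setminus F|)^{\frac{n-1}n}\lesssim\Per(F,A),\label{eq:iso}\\
\int_{A\cap(A-z)}|\Delta_z1_F|\leq|z|\Per(F,A),\label{eq:translate}
\end{gather}
and \eqref{eq:translate} also holds for $A=\R^n$.

\subsection{Finite differences}
Given $s$ and $q$, define
\[
\mathcal N(u)=\int_{\R^n}\norm{\delta_h^-u}_{L^q}\frac{dh}{|h|^{n+1+s}}.
\]

\begin{proposition}\label{prop:onesided}
Let $1\leq q<\infty$ and $0<s<1/q$, and suppose that $1/r:=1/q-(1+s)/n>0$. Put $1/p=1/q-s/n$. If $u\in L^r$ and $\mathcal N(u)<\infty$, then $u$ is weakly differentiable and
\[
\norm{\nabla u}_{\dot B^s_{q,1}}+\norm{\nabla u}_{L^{p,1}}\lesssim\mathcal N(u).
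\]
\end{proposition}

\begin{proof}
For an integer $K\geq2$ we have $\delta_{Kh}u(x)=\sum_{|i|<K}(K-|i|)\delta_hu(x+ih)$. Hence
\[
\frac K2\sum_{|i|\leq K/2}\delta_h^+u(x+ih)\leq\delta_{Kh}^+u(x)+K\sum_{|i|<K}\delta_h^-u(x+ih).
\]
The sum on the left has at least $K$ terms, and its $q$th power dominates the sum of their $q$th powers. Taking norms in $L^q(B(0,R+K|h|))$, we get
\[
\norm{\delta_h^+u}_{L^q(B(0,R))}\leq\theta\norm{\delta_{Kh}^+u}_{L^q(B(0,R+K|h|))}+4K\norm{\delta_h^-u}_{L^q},
\]
where $\theta=2K^{-1-1/q}$. Since $s<1/q$, we can fix $K$ so that $\theta K^{1+s}\leq1/2$. Iterate the inequality $m$ times. By H\"older's inequality, the remainder is
\[
\theta^m\norm{\delta^+_{K^mh}u}_{L^q(B(0,R+2K^m|h|))}\lesssim\theta^m(R+K^m|h|)^{1+s}\norm u_{L^r},
\]
which tends to zero as $m\to\infty$. Letting $R\to\infty$ afterwards, we find that $\norm{\delta_h^+u}_{L^q}\leq4K\sum_{j\geq0}\theta^j\norm{\delta^-_{K^jh}u}_{L^q}$. Therefore
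\[
\int\norm{\delta_hu}_{L^q}\frac{dh}{|h|^{n+1+s}}\lesssim\sum_{j\geq0}(\theta K^{1+s})^j\mathcal N(u)\lesssim\mathcal N(u).
\]

Since $\psi$ is even and has integral zero, $u_j=\frac12\int\psi_{2^{-j}}(h)\delta_hu\,dh$. Moreover, $\sum_j2^{j(1+s)}|\psi_{2^{-j}}(h)|\lesssim|h|^{-n-1-s}$. It follows that $\sum_j2^{j(1+s)}\norm{u_j}_{L^q}\lesssim\mathcal N(u)$. Bernstein's inequalities give
\begin{gather*}
\norm{\Delta_h\nabla u_j}_{L^q}\lesssim\min(1,2^j|h|)\,2^j\norm{u_j}_{L^q},\\
\norm{\nabla u_j}_{L^{p,1}}\lesssim\norm{\nabla u_j}_{L^q}^{q/p}\norm{\nabla u_j}_{L^\infty}^{1-q/p}\lesssim2^{j(1+s)}\norm{u_j}_{L^q}.
\end{gather*}
The first bound implies $\norm{\nabla u_j}_{\dot B^s_{q,1}}\lesssim2^{j(1+s)}\norm{u_j}_{L^q}$. It remains to sum in $j$, using that $L^{p,1}$ is normable and that $u=\sum_ju_j$ in $L^r$.
\end{proof}

\subsection{Optimal radii}\label{subsec:radii}
Let $0<\alpha<n-1$, $f\in\dot\BV$ and $U=\mathcal M_\alpha f$. Let $\phi\in\{\chi,\varphi\}$ be the kernel of $\mathcal M_\alpha$, and put
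\[
w_f(x,t)=t^\alpha\phi_t*f(x).
\]
The admissible radii are the powers of two for $M_\alpha^{lac}$, and all $t>0$ otherwise. Since $U\lesssim I_\alpha|f|$, the Hardy--Littlewood--Sobolev inequality gives
\begin{equation}\label{eq:apriori}
\norm U_{L^{n/(n-1-\alpha)}}\lesssim|f|_{\BV}.
\end{equation}
The function $w_f$ is continuous, and
\[
|w_f(x,t)|\lesssim\min\big(t^\alpha M_0|f|(x),\,t^{\alpha+1-n}\norm f_{L^{n/(n-1)}}\big).
\]
Hence, if $M_0|f|(x)<\infty$ and $U(x)>0$, there is a largest admissible radius $t(x)$ such that $U(x)=|w_f(x,t(x))|$. Let $X_k$ be the measurable set of such $x$ with $2^k\leq t(x)<2^{k+1}$. Outside $\bigcup_kX_k$ we have $U=0$ almost everywhere, and thus $\delta_h^-U=0$. Set
\[
\mathcal A_k=\{Q\in\mathcal D_k:Q\cap X_k\neq\emptyset\},\qquad\mathcal A=\bigcup_k\mathcal A_k.
\]

Let $x\in X_k$ and $t=t(x)$. Directly from the definition of $U$, for any admissible radii $t_+$ and $t_-$,
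\begin{equation}\label{eq:compare}
\delta_h^-U(x)\leq|w_f(x+h,t_+)+w_f(x-h,t_-)-2w_f(x,t)|.
\end{equation}
Also $|\phi_{2t}*f(x)|\leq2^{-\alpha}|\phi_t*f(x)|$, since $2t$ is admissible. Consequently
\begin{equation}\label{eq:cancel}
\delta_h^-U(x)\leq2U(x)\lesssim t^\alpha|(\phi_t-\phi_{2t})*f(x)|.
\end{equation}

\section{Endpoint results}\label{sec:endpoint}

In this section $0<s\leq\alpha<n-1$, $q=n/(n-\alpha+s)$ and $s<1/q$. Theorem \ref{thm:main} corresponds to $s=\alpha$ and $q=1$, and Theorem \ref{thm:signed} to $s<\alpha$ and $q>1$. The exponent $r$ of Proposition \ref{prop:onesided} is the one in \eqref{eq:apriori}. Both theorems therefore follow from
\begin{equation}\label{eq:goal}
\mathcal N(U)\lesssim|f|_{\BV}.
\end{equation}

\subsection{A model result}
We begin with averages over balls whose radii lie in $[1,2]$. Let $\phi=\chi$. In view of \eqref{eq:compare}, for $0<|h|\leq1/4$ we define
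\[
\mathcal E_hg(x)=\sup_{1\leq t\leq2}\inf_{|b|\leq2}\big|w_g(x+h,t+b|h|)+w_g(x-h,t-b|h|)-2w_g(x,t)\big|.
\]

\begin{proposition}\label{prop:model}
Let $Q$ be a unit cube, $g\in C^\infty(\R^n)$ and $\gamma=\min(1/2,1/q)$. Then
\begin{equation}\label{eq:model}
\norm{\mathcal E_hg}_{L^q(Q)}\lesssim|h|^{1+\gamma}\norm g_{W^{1,1}(7Q)},\qquad0<|h|\leq1/4.
\end{equation}
\end{proposition}

\begin{proof}
Write $e=h/|h|$, $G=\norm g_{W^{1,1}(7Q)}$ and $d\mu=1_{7Q}|\nabla g|\,dy$. Fix $|b|\leq2$, and put
\[
L=e\cdot\nabla_x+b\,\partial_t,\qquad m(\omega)=e\cdot\omega+b\quad(\omega\in S=S^{n-1}).
\]
The function $I(x,t)=\int_{B(x,t)}g$ satisfies $LI=t^{n-1}\int_Sg(x+t\omega)m(\omega)\,d\omega$. Applying $L$ to $g(x+t\omega)$ produces $\nabla g\cdot(e+b\omega)$, and $e+b\omega=m\omega+\nabla_Sm$. We integrate the tangential part by parts on $S$, much as in \cite{Luiro,OpenAI}, and obtain
\begin{multline*}
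L^2I=t^{n-1}\int_Sm^2\,\omega\cdot\nabla g(x+t\omega)\,d\omega\\
+t^{n-2}\int_S\big((n-1)bm-\tfrac12\Delta_S(m^2)\big)g(x+t\omega)\,d\omega.
\end{multline*}
If $1/2\leq t\leq5/2$ and $B(x,t)\subset7Q$, then $\int_S|g(x+t\omega)|\,d\omega\lesssim G$ by the trace inequality. Since $w_g$ is a constant multiple of $t^{\alpha-n}I$, for such $(x,t)$ we have
\begin{equation}\label{eq:L2w}
|L^2w_g(x,t)|\lesssim G+\int_Sm(\omega)^2|\nabla g(x+t\omega)|\,d\omega.
\end{equation}

Now let $x\in Q$ and $1\leq t\leq2$. The second difference in the definition of $\mathcal E_hg$ equals
\[
\int_{-|h|}^{|h|}(|h|-|\rho|)\,L^2w_g(x+\rho e,t+b\rho)\,d\rho.
\]
By \eqref{eq:L2w}, its absolute value is at most a constant times
\begin{equation}\label{eq:swept}
|h|^2G+|h|\int_{-|h|}^{|h|}\int_Sm(\omega)^2|\nabla g(\Psi(\rho,\omega))|\,d\omega\,d\rho,
\end{equation}
where $\Psi(\rho,\omega)=x+\rho e+(t+b\rho)\omega$. The Jacobian of $\Psi$ is $(t+b\rho)^{n-1}|m(\omega)|$. A point $y$ with $|y-x|\neq t$ has at most two preimages, because $\rho$ is a root of the nonzero polynomial $|y-x-\rho e|^2-(t+b\rho)^2$ and determines $\omega$. If $y=\Psi(\rho,\omega)$, then $|y-x-t\omega|\leq3|h|$. Hence $y$ lies in the shell
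\[
A_{x,t}=\{y:\big||y-x|-t\big|\leq3|h|\}\subset7Q,
\]
and $|m(\omega)|\leq|e\cdot(y-x)/t+b|+3|h|$. The area formula applied to \eqref{eq:swept} now gives
\begin{equation}\label{eq:EV}
\mathcal E_hg(x)\lesssim|h|^2G+|h|\sup_{1\leq t\leq2}V(x,t),
\end{equation}
where
\[
V(x,t)=\inf_{|b|\leq2}\int_{A_{x,t}}\Big|\frac{e\cdot(y-x)}t+b\Big|\,d\mu(y).
\]

The choice $b=0$ shows that $V(x,t)\leq2\mu(A_{x,t})\leq2G$. For $z\in A_{x,t}$, the choice $b=-e\cdot(z-x)/t$ is allowed and shows that $V(x,t)\leq\int_{A_{x,t}}|y-z|\,d\mu(y)$. Integrating the latter bound in $z$ and using the former, we get
\[
V(x,t)^2\leq2\int_{A_{x,t}}\int_{A_{x,t}}|y-z|\,d\mu(y)\,d\mu(z).
\]
If $y,z\in A_{x,t}$, then $x$ belongs to the slab
\[
\Sigma_{y,z}=\{x:\big||x-y|^2-|x-z|^2\big|\leq36|h|\},
\]
which does not depend on $t$ and has width $36|h|/|y-z|$. Therefore
\[
\int_Q\sup_{1\leq t\leq2}V(x,t)^2\,dx\leq2\iint|y-z|\,|Q\cap\Sigma_{y,z}|\,d\mu(y)\,d\mu(z)\lesssim|h|G^2.
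\]
Together with $V\leq2G$ and H\"older's inequality, this gives $\norm{\sup_tV}_{L^q(Q)}\lesssim|h|^\gamma G$. We conclude by \eqref{eq:EV}.
\end{proof}

\subsection{Extension to the full supremum}\label{subsec:full}
We treat $M_\alpha$ and $M_\alpha^{lac}$ together. For $M_\alpha$, let $\mathcal E_h$ and $\gamma$ be as above. For $M_\alpha^{lac}$, let
\[
\mathcal E_hg=|\delta_h(\chi*g)|,\qquad\gamma=1/q.
\]
We check in \S\S\ref{subsec:lac} that \eqref{eq:model} holds in this case too. In either case the hypotheses of the theorems say that $s<\gamma$. Fix $\beta\in(0,1)$ such that $\sigma:=(1+\gamma)\beta>1+s$, and define
\[
c_Q(f)=\ell(Q)^{\beta-1}\int_{Q^*}\int_{Q^*}\frac{|f(y)-f(z)|}{|y-z|^{n+\beta}}\,dy\,dz.
\]
The next step is a nonlinear interpolation in the manner of \cite{Tartar}.

\begin{proposition}\label{prop:cube}
If $Q\in\mathcal A_k$ and $\ell=2^k$, then for all $h\neq 0$
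\[
\norm{\delta_h^-U}_{L^q(Q\cap X_k)}\lesssim\ell^{1+s}\min(1,|h|/\ell)^\sigma c_Q(f).
\]
\end{proposition}

\begin{proof}
Since $n/q=n-\alpha+s$, the inequality is invariant under dyadic dilations, and we may assume that $k=0$. Let $a=\av f{Q^*}$, so that $\norm{f-a}_{L^1(Q^*)}\lesssim c_Q(f)$. For $x\in Q\cap X_0$ and $t=t(x)$ we have $B(x,2t)\subset Q^*$. As $\chi_t-\chi_{2t}$ has integral zero, \eqref{eq:cancel} gives
\[
\delta_h^-U(x)\leq2U(x)\lesssim c_Q(f).
\]
This settles the case $|h|>1/4$. Since such an $x$ exists, it also gives
\[
|a|\leq|\chi_t*f(x)|+|\chi_t*(f-a)(x)|\lesssim c_Q(f),
\]
and hence $\norm f_{L^1(Q^*)}\lesssim c_Q(f)$.

Let $|h|\leq1/4$, $\varepsilon=|h|^{1+\gamma}$ and $g=\zeta_\varepsilon*f$. For $y\in7Q$,
\[
|f(y)-g(y)|+\varepsilon|\nabla g(y)|\lesssim\av{|f-f(y)|}{B(y,\varepsilon)}\lesssim\varepsilon^\beta\int_{Q^*}\frac{|f(y)-f(z)|}{|y-z|^{n+\beta}}\,dz.
\]
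Hence $\norm{f-g}_{L^1(7Q)}\lesssim\varepsilon^\beta c_Q(f)$ and $\norm g_{W^{1,1}(7Q)}\lesssim\varepsilon^{\beta-1}c_Q(f)$. On $Q\cap X_0$, \eqref{eq:compare} yields
\[
\delta_h^-U\leq\mathcal E_hf\leq\mathcal E_hg+C\norm{f-g}_{L^1(7Q)}.
\]
By \eqref{eq:model}, the norm in question is at most $C\varepsilon^\beta c_Q(f)=C|h|^\sigma c_Q(f)$.
\end{proof}

We have $\norm{\delta_h^-U}_{L^q}\leq\sum_k\norm{\delta_h^-U}_{L^q(X_k)}$. Since $\sigma>1+s$, Proposition \ref{prop:cube} and integration in $h$ give
\begin{equation}\label{eq:reduced}
\mathcal N(U)\lesssim\sum_{k\in\Z}\Big(\sum_{Q\in\mathcal A_k}c_Q(f)^q\Big)^{1/q}.
\end{equation}
We estimate this sum through level sets. The layer cake formula gives
\begin{equation}\label{eq:layer}
c_Q(f)=\int_0^\infty\big(c_Q(1_{\{f>\lambda\}})+c_Q(1_{\{f<-\lambda\}})\big)\,d\lambda.
\end{equation}
For a set $F$, let $b_Q(F)=\ell(Q)^{-1}\min(|Q^*\cap F|,|Q^*\setminus F|)$. With $A=Q^*$, the integral in \eqref{eq:translate} is also at most $2\ell(Q)b_Q(F)$. Integrating the smaller of the two bounds against $|z|^{-n-\beta}\,dz$, we obtain
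\begin{equation}\label{eq:cset}
c_Q(1_F)\lesssim\Per(F,Q^*)^\beta\,b_Q(F)^{1-\beta}.
\end{equation}

For $q>1$ we can afford to sum over all cubes. The following is a localised variant of Kolyada's embedding theorem \cite{Kolyada}.

\begin{proposition}\label{prop:sumq}
If $q>1$ and $f\in\dot\BV$, then
\[
\sum_{k\in\Z}\Big(\sum_{Q\in\mathcal D_k}c_Q(f)^q\Big)^{1/q}\lesssim|f|_{\BV}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:layer}, Minkowski's inequality and \eqref{eq:coarea}, it is enough to consider $f=1_F$ with $0<|F|<\infty$. Write $\Per(F)=R^{n-1}$, so that $|F|\lesssim R^n$. For $Q\in\mathcal D_k$ and $\ell=2^k$ we have $b_Q(F)\lesssim\ell^{n-1}$, and $b_Q(F)\lesssim\Per(F,Q^*)$ by \eqref{eq:iso}. The cubes $Q^*$ have bounded overlap, so
\[
\sum_{Q\in\mathcal D_k}\Per(F,Q^*)\lesssim R^{n-1},\qquad\sum_{Q\in\mathcal D_k}b_Q(F)\lesssim\min(R^{n-1},R^n/\ell).
\]
It follows that
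\[
\Big(\sum_{Q\in\mathcal D_k}b_Q(F)^q\Big)^{1/q}\lesssim R^{n-1}\min\big((\ell/R)^{(n-1)/q'},R/\ell\big).
\]
By \eqref{eq:cset} and H\"older's inequality, the $k$th term of the sum to be estimated is at most $CR^{n-1}\min((\ell/R)^{(n-1)/q'},R/\ell)^{1-\beta}$. These bounds add up to a multiple of $R^{n-1}$.
\end{proof}

For $q=1$ we must use that the cubes come from optimal radii. The bound for the first summand below is essentially that of Weigt \cite{Weigt}. We give a direct proof, which handles the second summand as well.

\begin{proposition}\label{prop:sum1}
Let $f\in\dot\BV$ be nonnegative and $K\geq9$. Let $\mathcal F$ be a family of dyadic cubes such that, for every $Q\in\mathcal F$, we have $\lambda_Q:=\av f{KQ}>0$ and
\begin{equation}\label{eq:stop}
\av f{RQ}\leq C_0R^{-\alpha}\lambda_Q\qquad\text{for all }R\geq1.
\end{equation}
Then
\[
\sum_{Q\in\mathcal F}\big(\lambda_Q\ell(Q)^{n-1}+c_Q(f)\big)\leq C|f|_{\BV},
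\]
where $C$ depends only on $n$, $\alpha$, $\beta$, $K$ and $C_0$.
\end{proposition}

\begin{proof}
Fix $L\geq K$ with $C_0L^{-\alpha}\leq1/4$. Suppose that $Q,Q'\in\mathcal F$, $\ell(Q)\leq\ell(Q')$ and $LQ\cap LQ'\neq\emptyset$. Then $KQ'\subset RQ$ for $R=3L\ell(Q')/\ell(Q)$, and these two cubes have comparable volumes. By \eqref{eq:stop},
\[
\lambda_{Q'}\lesssim\big(\ell(Q)/\ell(Q')\big)^\alpha\lambda_Q.
\]
Thus, for given $y\in\R^n$ and $j\in\Z$, the cubes $Q\in\mathcal F$ with $y\in LQ$ and $2^j\leq\lambda_Q<2^{j+1}$ have comparable sides, and there are only boundedly many of them. With $\vartheta(\rho)=\min(\rho,1/\rho)^{(1-\beta)/n}$, we deduce that
\[
\sum_{Q\in\mathcal F}\vartheta(\lambda/\lambda_Q)1_{LQ}(y)\lesssim1\qquad\text{for all }\lambda>0,\ y\in\R^n.
\]
Put $F_\lambda=\{f>\lambda\}$ and
\[
\Theta_Q=\int_0^\infty\vartheta(\lambda/\lambda_Q)\Per(F_\lambda,LQ)\,d\lambda.
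\]
By \eqref{eq:coarea}, $\sum_{Q\in\mathcal F}\Theta_Q\lesssim|f|_{\BV}$. It remains to bound both summands by $\Theta_Q$.

Fix $Q\in\mathcal F$ and let $\ell=\ell(Q)$. If $\lambda\geq\lambda_Q/2$, then \eqref{eq:stop} and Chebyshev's inequality show that the density of $F_\lambda$ in $LQ$ is at most $\lambda_Q/(4\lambda)\leq1/2$. By \eqref{eq:iso},
\begin{equation}\label{eq:high}
|F_\lambda\cap LQ|\lesssim\ell\,(\lambda_Q/\lambda)^{1/n}\Per(F_\lambda,LQ).
\end{equation}
Therefore
\[
\frac{\lambda_Q}2|KQ|\leq\int_{KQ}\Big(f-\frac{\lambda_Q}2\Big)_+\leq\int_{\lambda_Q/2}^\infty|F_\lambda\cap LQ|\,d\lambda\lesssim\ell\,\Theta_Q,
\]
that is, $\lambda_Q\ell^{n-1}\lesssim\Theta_Q$. Inserting \eqref{eq:high} into \eqref{eq:cset} also gives
\[
\int_{\lambda_Q/2}^\infty c_Q(1_{F_\lambda})\,d\lambda\lesssim\Theta_Q.
\]
If $\rho=\lambda/\lambda_Q<1/2$, we use instead $b_Q(F_\lambda)\lesssim\ell^{n-1}$ in \eqref{eq:cset}. By Young's inequality,
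\[
c_Q(1_{F_\lambda})\lesssim\Per(F_\lambda,LQ)^\beta(\ell^{n-1})^{1-\beta}\leq\rho^{1-\beta}\Per(F_\lambda,LQ)+\rho^{-\beta}\ell^{n-1}.
\]
The integral of the right hand side over $0<\lambda<\lambda_Q/2$ is at most a multiple of $\Theta_Q+\lambda_Q\ell^{n-1}$. By \eqref{eq:layer}, $c_Q(f)\lesssim\Theta_Q$.
\end{proof}

We can now prove \eqref{eq:goal} for $M_\alpha$ and $M_\alpha^{lac}$. If $q>1$, it follows from \eqref{eq:reduced} and Proposition \ref{prop:sumq}. Let $q=1$ and $f\geq0$. Then $M_\alpha f\lesssim U$ pointwise. If $Q\in\mathcal A_k$, $\ell=2^k$ and $x\in Q\cap X_k$, the inclusion $RQ\subset B(x,\sqrt nR\ell)$ gives
\begin{equation}\label{eq:upperav}
\av f{RQ}\lesssim(R\ell)^{-\alpha}U(x),\qquad R\geq1.
\end{equation}
On the other hand, $0<U(x)\lesssim\ell^\alpha\av f{9Q}$. So $\mathcal A$ satisfies \eqref{eq:stop} with $K=9$, and \eqref{eq:goal} follows from \eqref{eq:reduced} and Proposition \ref{prop:sum1}.

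\subsection{Smooth kernel}
For $M_\alpha^\varphi$ the radius need not be varied, but the tails of the kernel have to be taken into account. Let $\Phi(y)=(1+|y|)^{-n-2}$, $\ell=2^k$ and
\[
O_kf(x)=\iint\Phi_\ell(x-y)\Phi_\ell(x-z)|f(y)-f(z)|\,dy\,dz.
\]
If a kernel $\kappa$ has integral zero and $|\kappa|\leq\Phi_\ell$, then $|\kappa*f|\lesssim O_kf$. For $\ell\leq t\leq2\ell$ and $|h|\leq\ell$ we have
\[
|\varphi_t-\varphi_{2t}|\lesssim\Phi_\ell,\qquad|\delta_h\varphi_t|\lesssim(|h|/\ell)^2\Phi_\ell.
\]
Hence \eqref{eq:cancel}, and \eqref{eq:compare} with $t_\pm=t$, give for all $h$
\begin{equation}\label{eq:smooth}
\delta_h^-U(x)\lesssim\ell^\alpha\min(1,|h|/\ell)^2\,O_kf(x),\qquad x\in X_k.
\end{equation}
Since $s<1$ and $\alpha-s=n/q'$, it follows that
\begin{equation}\label{eq:smoothred}
\mathcal N(U)\lesssim\sum_{k\in\Z}2^{k(n/q'-1)}\norm{O_kf}_{L^q(X_k)}.
\end{equation}

Let $q>1$. We enlarge $X_k$ to $\R^n$. As $O_k$ satisfies the analogue of \eqref{eq:layer}, it suffices to bound the resulting sum for $f=1_F$ with $0<|F|<\infty$. Write $\Per(F)=R^{n-1}$. By \eqref{eq:translate} and $|F|\lesssim R^n$,
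\[
\norm{O_k1_F}_{L^1}\lesssim\min(\ell R^{n-1},R^n),\qquad\norm{O_k1_F}_{L^\infty}\lesssim\min(1,R^n/\ell^n).
\]
So the $k$th term is at most $CR^{n-1}\min((\ell/R)^{(n-1)/q'},R/\ell)$, and \eqref{eq:goal} follows.

Let $q=1$ and $f\geq0$. Since $\varphi(0)>0$, we still have $M_\alpha f\lesssim U$, and hence \eqref{eq:upperav}. Let $Q\in\mathcal A_k$, $x\in Q\cap X_k$ and $K\geq9$. Split the integral defining $U(x)=w_f(x,t(x))$ into the parts over $KQ$ and over $2^{j+1}KQ\setminus2^jKQ$, $j\geq0$. The decay of $\varphi$ and \eqref{eq:upperav} give
\begin{align*}
U(x)&\lesssim K^n\ell^\alpha\av f{KQ}+\ell^\alpha\sum_{j\geq0}(2^jK)^{-1}\av f{2^{j+1}KQ}\\
&\lesssim K^n\ell^\alpha\av f{KQ}+K^{-1}U(x),
\end{align*}
with constants independent of $K$. We fix $K$ so large that the last term can be absorbed. Then $0<U(x)\lesssim\ell^\alpha\lambda_Q$, and $\mathcal A$ satisfies \eqref{eq:stop}. On $Q$ we have
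\begin{equation}\label{eq:Olambda}
O_kf\lesssim\Phi_\ell*f\lesssim\sum_{j\geq1}2^{-2j}\av f{2^jQ}\lesssim\lambda_Q.
\end{equation}
Thus \eqref{eq:smoothred} is at most a multiple of $\sum_{Q\in\mathcal A}\lambda_Q\ell(Q)^{n-1}$, and Proposition \ref{prop:sum1} gives \eqref{eq:goal}.

\begin{remark}
For smooth kernels there is also a statement at $\alpha=1$: if $n\geq3$ and $f\geq0$, the second derivatives of $U=M_1^\varphi f$ are measures of total variation at most $C|f|_{\BV}$. Indeed, \eqref{eq:smooth}, \eqref{eq:Olambda} and Proposition \ref{prop:sum1} remain valid and give $\norm{\delta_h^-U}_{L^1}\lesssim|h|^2|f|_{\BV}$. Let $\eta$ be a smooth cutoff with $0\leq\eta\leq1$ that equals one near the origin. For $R\geq|h|$, \eqref{eq:apriori} gives
\[
\Big|\int\eta(x/R)\,\delta_hU(x)\,dx\Big|=\Big|\int U\,\delta_h\big(\eta(\cdot/R)\big)\Big|\lesssim|h|^2|f|_{\BV}.
\]
Hence $\norm{\delta_hU}_{L^1}\lesssim|h|^2|f|_{\BV}$ for all $h$, which implies the claim.
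\end{remark}

\subsection{Lacunary set of radii}\label{subsec:lac}
It remains to verify \eqref{eq:model} for $\mathcal E_hg=|\delta_h(\chi*g)|$ and $\gamma=1/q$. Since $\delta_h=-\Delta_h\Delta_{-h}$, on the unit cube $Q$ we have
\[
\mathcal E_hg\leq|\Delta_h\chi|*(1_{5Q}|\Delta_{-h}g|).
\]
By Young's convolution inequality,
\[
\norm{\mathcal E_hg}_{L^q(Q)}\leq\norm{\Delta_h\chi}_{L^q}\norm{\Delta_{-h}g}_{L^1(5Q)}\lesssim|h|^{1+1/q}\norm{\nabla g}_{L^1(7Q)}.
\]
This completes the proof of Theorems \ref{thm:main} and \ref{thm:signed}. \qed

\begin{remark}\label{rem:sign}
The sign condition in Theorem \ref{thm:main} cannot be removed. Let $0<\alpha<1$, let the kernel be radial, and let $f(x)=\operatorname{sgn}(x_1)1_{[-1,1]^n}(x)$. Write $x=(x_1,x')$. Then $U$ is continuous and $U(0,x')=0$ by symmetry. Radii that are a small fixed fraction of $x_1$ show that $U(x)\gtrsim x_1^\alpha$ for $|x'|\leq1/2$ and small $x_1>0$. Suppose that $\nabla U\in\dot W^{\alpha,1}$. By the first inequality in \eqref{eq:singleh} and Fubini's theorem, $\partial_1U(\cdot,x')\in W^{\alpha,1}_{\mathrm{loc}}(\R)\subset L^{1/(1-\alpha)}_{\mathrm{loc}}(\R)$ for almost every $x'$. H\"older's inequality then gives $U(x_1,x')=o(x_1^\alpha)$, a contradiction.
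\end{remark}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We construct a function out of $O(N\log N)$ bumps, each of variation $O(1)$, such that $\partial_1M_\alpha f$ oscillates with unit amplitude at scale $N^{-2}$.

\subsection{The construction}
Fix
\[
\kappa=e^{-3n},\qquad\eta=\frac\kappa{40n},\qquad\varepsilon=\frac\eta{10}.
\]
Let $N=2^J$ be large, $W=N^{-1}$ and $\tau=N^{-2}$. The function $f$ is the sum of the following bumps, all centred on the first coordinate axis.
\begin{itemize}
\item The \emph{anchor} $\zeta_{\varepsilon W}(y+e_1)$, of mass $1$.
\item The \emph{teeth} $\kappa\tau\,\zeta_{\varepsilon\tau}(y+(1+l\tau)e_1)$, $1\leq l\leq N$.
\item For each $1\leq i\leq N/4$, a \emph{chain} consisting of the \emph{links}
\[
\kappa2^j\tau\,\zeta_{\varepsilon2^j\tau}\big(y-(1+iW-\eta(2^j-1)\tau)e_1\big),\qquad0\leq j\leq J.
\]
The link with $j=0$ is the \emph{tip} of the chain.
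\end{itemize}
A chain has mass at most $2\kappa W$, and the teeth and chains together have mass at most $\kappa$. The gradient of the anchor has $L^1$ norm $O(N)$, and that of each other bump has norm $O(1)$. Hence
\begin{equation}\label{eq:cost}
\norm{\nabla f}_{L^1}\lesssim N\log N.
\end{equation}
The idea is that the optimal sphere is pinned to a tip unless a tooth lies just beyond it. As $x_1$ varies, a fixed proportion of the teeth pass each of the tips.

\subsection{The optimal radius}
Fix $x=(x_1,x')$ with $0\leq x_1\leq1/8$ and $|x'|\leq1/4$. Balls centred at $x$ of radius less than $|x'|$ miss the support of $f$. We parametrise the other radii by $t_u=(u^2+|x'|^2)^{1/2}$, $u\geq0$, and put
\[
F(u)=\int_{B(x,t_u)}f,\qquad G(u)=t_u^{\alpha-n}.
\]
Call $u$ \emph{optimal} if it maximises $FG$.

A bump with centre $re_1$ and radius $\rho$ has \emph{position} $c=|r-x_1|\in[7/8,5/4]$ and \emph{window} $(c-2\rho,c+2\rho)$. Since $dt_u/du\geq1/2$ for $u\geq1/4$, the bump lies outside $B(x,t_u)$ when $u$ is to the left of the window, and inside when $u$ is to the right of it. It meets $\partial B(x,t_u)$ only if $u$ is in the window. All windows, and hence all optimal $u$, lie in $[3/4,3/2]$. On this interval $1/2\leq-G'/G\leq2n$, and $F\leq2$ everywhere. Comparing logarithms, we obtain two rules for $3/4\leq u<u'\leq3/2$:
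\begin{itemize}
\item[(a)] if $F(u')-F(u)>4n(u'-u)$, then $u$ is not optimal;
\item[(b)] if $F(u)\geq1$ and $F(u')-F(u)<(u'-u)/2$, then $u'$ is not optimal.
\end{itemize}

The anchor has position $u_*=1+x_1$, and the teeth have positions $u_*+l\tau$. Assume that for some $1\leq i\leq N/4$ the position $v=1+iW-x_1$ of the $i$th tip satisfies
\begin{equation}\label{eq:good}
2\eta W\leq v-u_*=iW-2x_1\leq4\eta W.
\end{equation}
Let $\theta$ be the fractional part of $2x_1/\tau$. Since $W/\tau$ is an integer and $N$ is large, there is a tooth at position $v+\theta\tau$. We consider two cases:
\begin{align*}
&\text{Case A:}\quad1/2\leq\theta\leq3/4,&&\bar u:=v+2\varepsilon\tau;\\
&\text{Case B:}\quad\eta\leq\theta\leq2\eta,&&\bar u:=v+\theta\tau+2\varepsilon\tau.
\end{align*}

\begin{proposition}\label{prop:pinned}
In both cases every optimal $u$ lies in $(\bar u-4\varepsilon\tau,\bar u]$ and satisfies $F(u)\geq1$. The sphere $\partial B(x,t_u)$ meets no bump other than the $i$th tip in Case A, and no bump other than the tooth at position $v+\theta\tau$ in Case B.
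\end{proposition}

\begin{proof}
Let $(u_j^-,u_j^+)$ be the window of the $j$th link of the $i$th chain, that is,
\[
u_j^\pm=v-\eta(2^j-1)\tau\pm2\varepsilon2^j\tau.
\]
We first exclude $u\leq u_0^-$. If $3/4\leq u\leq u_*-2\varepsilon W$, then $F(u)\leq\kappa$, and so
\[
F(u)G(u)\leq\kappa e^{2n}G(3/2)<F(3/2)G(3/2).
\]
If $u_*-2\varepsilon W\leq u\leq u_J^-$, take $u'=u_J^+$. Then $u'-u\leq5\eta W$ and $F(u')-F(u)\geq\kappa W$, so (a) applies. If $u_{j+1}^-\leq u\leq u_j^-$ with $0\leq j<J$, take $u'=u_j^+$. Then $u'-u\leq2\eta2^j\tau$ and $F(u')-F(u)\geq\kappa2^j\tau$, so (a) applies again.

In Case A we have $u_0^-=\bar u-4\varepsilon\tau$. In Case B, rule (a) also excludes $u_0^-\leq u\leq\bar u-4\varepsilon\tau$, since then $\bar u-u\leq3\eta\tau$ and $F(\bar u)-F(u)\geq\kappa\tau$. Thus every optimal $u$ exceeds $\bar u-4\varepsilon\tau$.

The interval $(\bar u-4\varepsilon\tau,\bar u)$ is the window of the bump named in the statement. We locate the other windows. Those of the anchor, of the earlier chains and of the earlier teeth lie to its left. So do those of the links with $j\geq1$ of the $i$th chain, because $u_j^+\leq v-(\eta/2-2\varepsilon)2^j\tau<u_0^-$. In Case B so does the window of the $i$th tip, because $\theta\geq4\varepsilon$. The windows of the remaining teeth are spaced by $\tau$ and begin beyond $\bar u+\tau/4$. The remaining chains are spaced by $W$, and their windows begin beyond $\bar u+W/4$.

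Hence, for $u'>\bar u$, at most $5(u'-\bar u)/\tau$ teeth and $5(u'-\bar u)/W$ chains contribute to $F(u')-F(\bar u)$. Therefore
\[
F(u')-F(\bar u)\leq15\kappa(u'-\bar u)<(u'-\bar u)/2.
\]
Since $F(\bar u)\geq1$, rule (b) shows that $u'$ is not optimal. The remaining assertions follow from the location of the windows.
\end{proof}

\subsection{The lower bound}
The function $U=M_\alpha f$ is Lipschitz, because $f\in C_c^\infty$ and $|\Delta_hU|\leq M_\alpha(\Delta_hf)$. Let $x$ be a point of differentiability of $U$ that falls under Case A or Case B, and let $t=t_u$ with $u$ optimal. The function $U-w_f(\cdot,t)$ has a minimum at $x$, and $w_f(x,\cdot)$ has a maximum at $t$. Hence
\begin{gather*}
\partial_1U(x)=\frac{t^{\alpha-n}}{|B(0,1)|}\int_{\partial B(x,t)}f(y)\,\frac{y_1-x_1}t\,d\mathcal H^{n-1}(y),\\
\int_{\partial B(x,t)}f\,d\mathcal H^{n-1}=\frac{n-\alpha}tF(u).
\end{gather*}
We have $t\leq2$ and $F(u)\geq1$. By Proposition \ref{prop:pinned}, on the support of the integrand $y_1-x_1\geq3/4$ in Case A, and $y_1-x_1\leq-3/4$ in Case B. So there is $c>0$, independent of $N$, such that
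\[
\partial_1U(x)\geq c\quad\text{in Case A},\qquad\partial_1U(x)\leq-c\quad\text{in Case B}.
\]

Let $Y$ be the set of $x$ such that $|x'|\leq1/4$, the fractional part of $2x_1/\tau$ lies in $[\eta,2\eta]$, and $3\eta W\leq iW-2x_1\leq4\eta W$ for some $1\leq i\leq N/4$. The last condition defines $N/4$ disjoint intervals of length $\eta W/2$ in the variable $x_1$, and the second selects asymptotically a proportion $\eta$ of each. Thus $|Y|\gtrsim1$ for large $N$.

Put $z=\tau e_1/4$. Every $x\in Y$ falls under Case B, while $x+z$ satisfies \eqref{eq:good} and falls under Case A. Hence $\Delta_z\partial_1U\geq2c$ almost everywhere on $Y$. By \eqref{eq:singleh},
\[
\norm{\nabla M_\alpha f}_{\dot B^s_{q,1}}\gtrsim\tau^{-s}=N^{2s}.
\]
If $s>1/2$, this grows faster than the bound \eqref{eq:cost}, and Theorem \ref{thm:sharp} follows. \qed

\end{document}
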